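# Mixing time of the Gibbs sampler for sparse Bayesian factor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posterior contraction in sparse Bayesian factor models is well understood, but it has not been known whether the Gibbs sampler used to fit them reaches the posterior in polynomial time. We answer this question for a spike and slab prior on the rows of the loadings, with a fixed number of factors and known noise level. Suppose that $s$ of the $p$ variables load on factors of strength $\theta$, and that $n\min(\theta,1)^2\gtrsim s\log^3p$. We prove that the unmodified sampler mixes in polynomial time from any sparse initial value with small constant relative error. No condition is placed on the sizes of individual loadings. Posterior sampling is therefore no harder than crude point estimation, and it takes polynomial time at the conjectured computational threshold $n\theta^2\asymp s^2\log p$. With one factor no initialization is needed: the mixing time from an arbitrary start is $p^{O(1+s^2\log p/(n\theta^2))}$, and this exponent is sharp. With several factors, every start gives polynomial mixing once $n\theta^2\gtrsim s^3\log p$, which includes the regime of pervasive factors. In contrast, we show that a point mass prior on individual entries can make the sampler exponentially slow with only two strong factors.

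## 1. Introduction

When the number of variables $p$ exceeds the sample size $n$, a covariance matrix can be learned only under structural assumptions. A standard Bayesian choice is the sparse factor model [24], in which the $n\times p$ data matrix is
$$Y=H\Lambda^{\top}+W. \tag{1.1}$$
Here the $n\times k$ factor matrix $H$ and the noise $W$ have independent standard normal entries, and the $p\times k$ loadings matrix $\Lambda$ is sparse. The rows of $Y$ have covariance $\Sigma=I+\Lambda\Lambda^\top$.

Pati, Bhattacharya, Pillai and Dunson [21] showed that the posterior of $\Sigma$ contracts at a nearly minimax rate when $p\gg n$. Sharper and adaptive results followed [10, 19, 25]. These theorems concern the exact posterior, whereas an analyst sees the output of a Gibbs sampler that alternates between $H$ and $\Lambda$. Section 6 of [21] points out that this output, unlike many frequentist estimators, has no known polynomial time guarantee. It also suggests slow convergence as the reason why point mass priors did poorly in simulations. The purpose of this paper is to determine when such a guarantee holds.

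Some restriction is unavoidable. With $s\le\sqrt p$ active variables and factors of bounded strength $\theta$, estimation is possible once $n\theta^2\gtrsim s\log p$ [6], but known efficient methods need $n\theta^2$ of order about $s^2$ [12]. Reductions from planted clique indicate that this gap is real [3, 5]. Inside the gap, the best known running time is $\exp\{\tilde O(s^2/(n\theta^2))\}$ [9].

For Markov chains, the evidence has been mostly negative. In a Wigner version of the problem with supports of fixed size, Ben Arous, Wein and Zadik [2] proved hitting time lower bounds of this same order. They left open whether a chain with natural parameters attains them. Chen, Sheehan and Zadik [7] showed that low temperature chains of this kind need the analogue of $n\theta^2\gtrsim s^3$. Specially designed local searches do better [17], but they recover the signal rather than sample the posterior. Mixing theorems are available for dense spiked models [11, 20] and for sparse linear regression [13, 26]. We know of none for sparse factor models.

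We prove three kinds of results for the ordinary two-block Gibbs sampler.

1. From any crude point estimate, it mixes in polynomial time, down to nearly the smallest sample size at which estimation is possible. A thresholding start then gives polynomial time when $n\theta^2\gtrsim s^2\log p$.
2. With one factor, it reaches that threshold from every start. Below the threshold we determine the logarithm of its mixing time up to constants, and it matches the running time in [9] up to logarithmic factors in the exponent. With several factors, every start works when $n\theta^2\gtrsim s^3\log p$.
3. These positive results use a prior that selects rows of $\Lambda$. Selecting entries instead can make the sampler exponentially slow.

We assume no lower bound on the nonzero loadings, so the posterior may be spread over exponentially many supports. The proofs have three ingredients. First, modulo rotations, the likelihood on a fixed support is log-concave in suitable coordinates. This permits the isoperimetric method of [16], applied to data augmentation as in [15]. Second, we bound the discrete Hessian of the log posterior over supports and insert it into a Bochner inequality. This method is due to Boudou et al. [4]; see [1] for Hessian criteria and [23] for a related two-spin estimate. Our bound holds only near the truth, and we show that this suffices. Third, far from the truth we use uphill moves, in the spirit of [7, 26]. The pieces are joined by a decomposition argument in the style of [18].

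Section 2 fixes notation, Section 3 lists the assumptions, and Section 4 describes the prior and the sampler. The main results are in Section 5. Section 6 collects properties of the posterior, and Section 7 turns them into Poincaré inequalities. Section 8 proves the upper bounds. The lemmas of Section 6 are proved in the Appendix.

## 2. Preliminaries

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The rows of $\Lambda$ are $\lambda_j$, and its *support* is the set of $j$ with $\lambda_j\neq0$. For $T\subset\{1,\dots,p\}$ we put $t=|T|$. We write $\Lambda_T$ for the rows in $T$, and $\Psi_T$ for the principal submatrix of a square matrix $\Psi$. The sets $T+j$ and $T-j$ are obtained by adding and removing $j$. The *neighbor* $T^j$ is the one of these that differs from $T$.

The rows of $Y$ are i.i.d. $\mathrm N_p(0,\Sigma_0)$ with $\Sigma_0=I+\Lambda_0\Lambda_0^\top$. Its columns are $Y_j$, and $S=Y^\top Y/n$. We write $\mathrm{KL}(\Sigma_0,\Sigma)$ for the Kullback–Leibler divergence between the centered normal laws.

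Given $\Lambda$, let $V=(I+\Lambda^\top\Lambda)^{-1}$ and $\Xi=\Lambda V^{1/2}$, so that $\Sigma^{-1}=I-\Xi\Xi^\top$. For symmetric $\Psi$ define
$$\ell_\Psi(\Lambda)=\tfrac n2\{\operatorname{tr}(\Xi^\top\Psi\Xi)+\log\det(I-\Xi^\top\Xi)\},\qquad \ell^*(\Psi)=\max_\Lambda\ell_\Psi(\Lambda).$$
Then $\ell=\ell_S$ is the log likelihood ratio against $\Sigma=I$. At the maximum, $\Lambda\Lambda^\top$ is the best positive semidefinite approximation of $\Psi-I$ of rank at most $k$ [22]. Consequently
$$0\le \ell^*(\Psi)\le\tfrac{nk}4\|\Psi-I\|^2. \tag{2.1}$$

Let $\varepsilon_t=(t\log p/n)^{1/2}$. The singular values of an $n\times t$ standard normal matrix lie within $\sqrt t+u$ of $\sqrt n$ with probability at least $1-2e^{-u^2/2}$ [8]. Take $u^2=8t\log p$ and apply a union bound. With probability at least $1-p^{-2}$,
$$\|\Sigma_{0T}^{-1/2}S_T\Sigma_{0T}^{-1/2}-I\|\le24\,\varepsilon_t\qquad\text{whenever }1\le t\le n/\log p. \tag{2.2}$$
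All arguments below are deterministic on this event.

We use two further published results.

- *Isoperimetry* [16]. Let $\mu$ have a log-concave density on a convex body of diameter $D$. If the body is partitioned into $S_1,S_2,S_3$ with $S_1,S_2$ at distance $\delta$, then $\mu(S_3)\ge(2\delta/D)\min\{\mu(S_1),\mu(S_2)\}$.
- *Cheeger's inequality* [14]. A reversible chain with conductance $\phi$ has spectral gap at least $\phi^2/2$.

The constants $c,C$, and those hidden in $O(\cdot)$, depend only on $k$ and the number $\kappa$ of Section 3. Constants $C_A$ may also depend on the prior parameter $A$. All may change from line to line.

## 3. Assumptions

Fix $k\ge1$ and $\kappa\ge1$. Put $\vartheta=\min(\theta,1)$.

**Assumption 3.1.**

(A1) The support of $\Lambda_0\in\mathbb R^{p\times k}$ is contained in a set $T^*$ of size $s$, and the eigenvalues of $\Lambda_0^\top\Lambda_0$ lie in $[\theta,\kappa\theta]$.

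(A2) $n\le p$ and $n\vartheta^2\ge Ks\log^3p$, where $K$ is a large constant.

(A3) The slab variance $\tau^2$ of Section 4 satisfies $1\le\tau^2\le p$ and $\theta\le\kappa\tau^2$.

We comment on each condition.

- (A1) allows any profile of loadings, including many at the limit of detection. Since $k$ is fixed, it covers the column-sparse loadings of Theorems 5.1 and 5.2 of [21], with $\theta$ of the order of their $c_n$.
- For bounded $\theta$ and $s\le\sqrt p$, the second part of (A2) is within a factor $\log^2p$ of what is necessary for estimation [6]. It also forces $p$ to be large.
- (A3) requires no tuning: $\tau^2=p$ is admissible whenever $\theta\le\kappa p$.

## 4. Prior distribution and Gibbs sampler

Under the prior, the rows of $\Lambda$ are independent and
$$\lambda_j\sim\frac{\delta_0+p^{-A}\,\mathrm N_k(0,\tau^2I)}{1+p^{-A}}. \tag{4.1}$$
Penalties of this order are usual in sparse Bayesian theory [10, 26]. The prior does not involve $s$. We write $\pi$ for the joint posterior of $(\Lambda,H)$ and for its marginals.

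One iteration of the sampler costs $O(np)$ operations and has two steps.

1. Given $\Lambda$, draw $H$ with mean $Y\Lambda V$ and independent normal rows of covariance $V$.
2. Given $H$, put $V_H=(H^\top H+\tau^{-2}I)^{-1}$. Independently for each $j$, include row $j$ with odds
$$p^{-A}\det(I+\tau^2H^\top H)^{-1/2}\exp\{\tfrac12Y_j^\top HV_HH^\top Y_j\}. \tag{4.2}$$
Draw each included row from $\mathrm N_k(V_HH^\top Y_j,V_H)$, and set the others to zero.

Both steps commute with the rotations $\Lambda\mapsto\Lambda O$. Hence the covariance iterates $\Sigma^{(N)}$ form a Markov chain. Let $t_{\rm mix}(\Lambda^{(0)})$ be the first $N$ at which the law of $\Sigma^{(N)}$, started from $\Lambda^{(0)}$, is within total variation distance $1/p$ of the posterior of $\Sigma$. This distance is nonincreasing in $N$.

## 5. Main results

Throughout, Assumption 3.1 holds, $A\ge A_0(k,\kappa)$ and $K\ge K_0(k,\kappa,A)$. Every conclusion holds on the event (2.2), and so with probability at least $1-p^{-2}$. Initial values may depend on the data in any way.

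**Theorem 5.1.** *There is $c_1=c_1(k,\kappa)>0$ such that*
$$t_{\rm mix}(\Lambda^{(0)})\le p^{C_A}$$
*for every $\Lambda^{(0)}$ with at most $2s$ nonzero rows and $\|\Sigma^{(0)}-\Sigma_0\|\le c_1\theta$.*

Thus any method that estimates $\Lambda_0\Lambda_0^\top$ by a sparse fit with small constant relative error yields a posterior sampler, at polynomial extra cost. The simplest such method is diagonal thresholding [12].

**Corollary 5.2.** *Suppose also that $n\theta^2\ge Ks^2\log p$. Let $\Lambda^{(0)}$ maximize the likelihood over loadings supported in $\hat T=\{j:S_{jj}>1+24\varepsilon_1\}$. Then $t_{\rm mix}(\Lambda^{(0)})\le p^{C_A}$.*

This start requires one eigendecomposition. A posterior draw has error $\|\Sigma-\Sigma_0\|\le C_A(1+\theta)\varepsilon_s$ with high probability, by Lemma 6.2(d). So, in the parameter ranges covered by the planted clique reductions [3, 5], no sampler is expected to improve on the power $s^2$.

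For arbitrary initial values, define
$$\alpha=\frac{s^2\log p}{n\theta^2},\qquad \alpha_1=\alpha,\qquad \alpha_k=\sqrt{s\alpha}\quad(k\ge2).$$

**Theorem 5.3.** *For every $\Lambda^{(0)}\in\mathbb R^{p\times k}$,*
$$t_{\rm mix}(\Lambda^{(0)})\le p^{C_A(1+\alpha_k)}.$$

The bound is polynomial when $n\theta^2\gtrsim s^2\log p$ for one factor, and when $n\theta^2\gtrsim s^3\log p$ for several. In the pervasive regime $\theta\asymp s$ that motivates [21], (A2) makes $\alpha_k$ bounded. There the sampler mixes in polynomial time from every start, for every fixed $k$.

We do not know whether $s^3$ is necessary for arbitrary starts when $k\ge2$. We also do not treat unknown $k$, unknown noise variance or continuous shrinkage priors, and we have not optimized the exponents.

### 5.1. Lower bounds to the mixing time

Theorem 5.3 is sharp for one factor.

**Theorem 5.4.** *Let $k=1$, let $\Lambda_0$ have $s$ entries equal to $\pm\sqrt{\theta/s}$, and suppose $\alpha\ge1$. Then $t_{\rm mix}(0)>p^{\lfloor\alpha\rfloor}$. Consequently the logarithm of the worst-case mixing time has exact order $s^2\log^2p/(n\theta^2)$.*

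The next result explains why (4.1) selects whole rows. By the *entrywise prior* we mean independent entries, each distributed as in (4.1) with $k=1$. Its Gibbs sampler again alternates between $H\mid\Lambda$ and $\Lambda\mid H$.

**Theorem 5.5.** *Let $k=2$ and let $s\ge8$ be divisible by $4$. Let $\Lambda_0$ have $s/4$ rows equal to each of $(1,0)$, $(0,1)$, $(1,1)/\sqrt2$ and $(1,-1)/\sqrt2$, so that $\theta=s/2$. Under the entrywise prior, there is an initial value from which the law of $\Sigma^{(N)}$ stays at total variation distance at least $1/3$ from the posterior for all $1\le N\le p^s$.*

For the same data, the prior (4.1) gives polynomial mixing from every start. Both proofs use Lemmas 6.1 and 6.2 and the following bottleneck bound, which is a free energy well in the sense of [2].

Let $\xi$ be a count which, given $H$, is a sum of at most $p$ independent Bernoulli variables. Its conditional law is unimodal. So for any integer $q$, one of the two sides of $q$ contains no value more likely than $q$. Successive stationary states are independent given the intervening $H$. Hence a stationary step exits $\{\xi<q\}$ with probability at most $(p+1)\pi(\xi=q)$, and the same holds for $\{\xi>q\}$. If $\mathcal B$ lies in one of these sets, a chain started from $\pi(\cdot\mid\mathcal B)$ leaves that set within $N$ steps with probability at most
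$$N(p+1)\,\pi(\xi=q)/\pi(\mathcal B). \tag{5.1}$$

*Proof of Theorem 5.4.* Let $\xi$ be the size of the support, which is a function of $\Sigma$. Let $q=\lfloor\alpha\rfloor$; by (A2), $q\le s/2$. If $|T|=q$, then $\|\Lambda_{0T}\|^2\le q\theta/s\le\varepsilon_q$, so $\|S_T-I\|\le C\varepsilon_q$. By (2.1), the likelihood ratio on $T$ is at most $p^{Cq}$. Therefore
$$\pi(\xi=q)\le p^{(1+C-A)q}\,\pi(\Lambda=0)\le p^{-4q}\,\pi(\Lambda=0).$$
By (5.1) with $\mathcal B=\{0\}$, the chain stays in $\{\xi<q\}$ for $p^q$ steps with probability at least $1-2p^{-2}$. That set has posterior probability at most $1/p$, by (6.5) and Lemma 6.2(a). ∎

*Proof of Theorem 5.5.* Let $G_1$ index the rows of $\Lambda_0$ of the first two types, and $G_2$ those of the last two. Let $\xi$ count the rows of $\Lambda$ in $G_1$ with exactly one nonzero entry, and put $q=s/4$. Almost surely, a row with two nonzero entries is neither parallel nor orthogonal to any other nonzero row. So the events $\{\xi<q\}$ and $\{\xi>q\}$ are determined by $\Sigma$.

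The inclusion odds of a row are at most three times the bound used to prove Lemma 6.2(a). That proof again shows that supports larger than $\bar t$ have posterior probability at most $e^{-n}$. For the rest, measure mass by integrating $e^{\ell(\Lambda)-\ell(\Lambda_0)}$ against the prior, divided by the prior probability of $\Lambda=0$. By (6.2), a zero pattern with $u$ nonzero entries has mass at most $p^{-Au+C(s+u)}$. There are at most $(2p)^u$ such patterns, so the total mass is at most $p^{Cs}$.

The matrix $\Lambda_0$ and its rotation by $45^\circ$ both have $3s/2$ nonzero entries, and they have $\xi=s/2$ and $\xi=0$ respectively. By (6.1), each of $\{\xi>q\}$ and $\{\xi<q\}$ has mass at least $p^{-(3A/2+C)s}$.

If some entry of $\Sigma_{T^*}-\Sigma_{0T^*}$ exceeds $0.01$ in absolute value, then $\mathrm{KL}(\Sigma_0,\Sigma)\ge c$. Such loadings have mass at most $p^{Cs}e^{-cn}$. Otherwise, all rows in $T^*$ have nearly unit norm, and inner products between $G_1$ and $G_2$ are near $\pm1/\sqrt2$. A row of $G_1$ and a row of $G_2$ then cannot both lie on coordinate axes. So $\xi=q$ forces at least $7s/4$ nonzero entries, and this part has mass at most $p^{-(7A/4-C)s}$.

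For large $A$ and $K$ we conclude that
$$\pi(\xi=q)\le p^{-4s}\min\{\pi(\xi<q),\pi(\xi>q)\}.$$
Apply (5.1) with $\mathcal B$ the less probable of the two sets. Some point of $\mathcal B$ does no worse than the average start. ∎

## 6. Some properties of the posterior

Let $\Pi_T$ be the normal slab law on loadings with support $T$, and let $Z(T)=\int e^\ell\,d\Pi_T$. Then $\pi(T)\propto p^{-At}Z(T)$. We use the notation
$$m(T)=\sum_{j\notin T}|\lambda_{0j}|^2,\qquad \theta_T=\lambda_{\min}(\Lambda_{0T}^\top\Lambda_{0T}),\qquad\vartheta_T=\min(\theta_T,1),\qquad\nu=n\theta\vartheta .$$
Thus $m(T)$ is the signal missed by $T$, and $\theta_T\ge\theta-m(T)$. Put $\bar t=\lfloor10^{-6}n/\log p\rfloor$ and $\mathcal T=\{T:t\le\bar t\}$.

By (2.2), $\operatorname{tr}S\le Cp$, so $\ell$ is $p^C$-Lipschitz. Let $\Lambda'$ be supported in $T$ with $\|\Lambda'\|^2=O(\tau^2)$. If $\mathcal B$ is a ball around $\Lambda'$ whose radius is a sufficiently small fixed power of $1/p$, then
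$$\int_{\mathcal B}e^\ell\,d\Pi_T\ge p^{-Ct}e^{\ell(\Lambda')}. \tag{6.1}$$
In particular, $\ell^*(S_T)-Ct\log p\le\log Z(T)\le\ell^*(S_T)$ on $\mathcal T$.

**Lemma 6.1.** *Let $\Psi=\Sigma_{0T}^{1/2}(I+E)\Sigma_{0T}^{1/2}$ with $E$ symmetric and $\|E\|\le1/4$. For every $\Lambda\in\mathbb R^{t\times k}$, writing $\mathrm{KL}=\mathrm{KL}(\Sigma_{0T},I+\Lambda\Lambda^\top)$,*
$$|\ell_\Psi(\Lambda)-\ell_\Psi(\Lambda_{0T})+n\,\mathrm{KL}|\le\tfrac n2\mathrm{KL}+Cn\|E\|^2 .$$

Applied on $T\cup T^*$, this shows that every $\Lambda$ supported in $T\in\mathcal T$ satisfies
$$|\ell(\Lambda)-\ell(\Lambda_0)+n\,\mathrm{KL}(\Sigma_0,\Sigma)|\le\tfrac n2\mathrm{KL}(\Sigma_0,\Sigma)+C(s+t)\log p. \tag{6.2}$$

Let $\Omega$ be the set of loadings with support in $\mathcal T$ and $\|\Lambda\|\le p^2$, and let $\bar\pi=\pi(\cdot\mid\Omega)$. This truncation is used only in the proofs.

**Lemma 6.2.**

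(a) *For all $H$ and $T$, $\pi(t>\bar t\mid H)\le e^{-n}$ and $\pi(\|\Lambda\|>p^2/2\mid T,H)\le e^{-n}$. Hence $\bar\pi(T,H)/\pi(T,H)\in[1/2,2]$ on $\mathcal T$.*

(b) *If $t<\bar t$ and $j\notin T$, then $\int\min\{\bar\pi(T,H),\bar\pi(T+j,H)\}\,dH\ge p^{-C_A}\bar\pi(T)$. In particular, $\bar\pi(T+j)\ge p^{-C_A}\bar\pi(T)$.*

(c) *We have*
$$p^{-C_As}\le e^{-\ell(\Lambda_0)}\sum_{T\in\mathcal T}p^{-At}Z(T)\le p^{Cs}, \tag{6.3}$$
*and for $T\in\mathcal T$,*
$$p^{-C_A(s+t)}e^{-Cn\vartheta m(T)}\le\bar\pi(T)\le p^{C_As-At/2}e^{-cn\vartheta m(T)}. \tag{6.4}$$

(d) $\bar\pi\{n\,\mathrm{KL}(\Sigma_0,\Sigma)>C_As\log p\}\le p^{-s}$.

For $r\ge1$ define the *core*
$$\mathcal C_r=\{T:\ t\le rs,\ \ n\vartheta\,m(T)\le rs\log p\}.$$
Summing (6.4) gives, for some $c_0=c_0(k,\kappa)>0$,
$$\bar\pi(\mathcal C_r^c)\le p^{(C_A-cr)s},\qquad\bar\pi\{m(T)>\theta/2\}\le\zeta:=e^{-c_0\nu}. \tag{6.5}$$

The next lemma exposes a hidden convexity. Let $k\le t\le\bar t$, and let $d_1\ge\dots\ge d_t$ be the eigenvalues of $S_T$. Write $\Xi_T$ in the corresponding eigenbasis. Rotate it on the right so that its top $k\times k$ block is positive definite. Let $\Theta$ be the remaining block and $B$ the Gram matrix of the rotated matrix. The pair $x=(B,\Theta)$ determines $\Lambda$ up to rotation. Put $n'=n-t-k-1$.

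**Lemma 6.3.** *In these coordinates, the measure $e^\ell d\Pi_T$ has density*
$$c_k(2\pi\tau^2)^{-tk/2}\,e^{-\mathcal V(x)}\det(B-\Theta^\top\Theta)^{-1/2}$$
*on the convex set $\{\Theta^\top\Theta\prec B\prec I\}$. Here $c_k$ depends only on $k$, and $\mathcal V$ is the convex function*
$$\mathcal V(x)=-\frac n2\sum_{a\le k}d_aB_{aa}-\frac{n'}2\log\det(I-B)+\frac{\operatorname{tr}\{B(I-B)^{-1}\}}{2\tau^2}+\frac n2\sum_{a\le k<l}(d_a-d_l)\Theta_{la}^2 .$$
*If $1\le t<k$, the matrix $x=\Xi_T\Xi_T^\top$ has a log-concave density on $\{0\prec x\prec I\}$.*

Call a move from $T$ to a neighbor *improving* if it multiplies $\bar\pi$ by at least $p^2$.

**Lemma 6.4.** *There are constants $L_0=L_0(k,\kappa)\ge1$ and $L_1=L_1(k,\kappa,A)\ge2L_0$ such that the following hold for nonempty $T\in\mathcal T$.*

(a) *If $t>2s$, deleting some $j\notin T^*$ is improving.*

(b) *If $k=1$, $t\le2s$ and $\theta_T<L_0\varepsilon_t$, every $J\subset T$ with $|J|\ge t/2$ contains an index whose deletion is improving.*

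(c) *If $t\le2s$, $\theta_T\ge L_0\varepsilon_t$, $n\vartheta_T^2\ge L_1\log p$ and $n\vartheta_Tm(T)\ge L_1s\log p$, some addition is improving.*

Inside the core, rows interact only weakly. For a function $G$ of sets, put $D_iG(T)=G(T+i)-G(T-i)$. Let
$$\mathcal H_r=\{j:n\vartheta|\lambda_{0j}|^2>rs\log p\}.$$
Every member of $\mathcal C_r$ contains $\mathcal H_r$. Flipping one or two indices outside $\mathcal H_r$ takes it into $\mathcal C_{3r}$.

**Lemma 6.5.** *Fix $r\ge1$, and let $K$ be large depending on $r$ and $A$. There is a function $\Phi$ on $\mathcal C_{3r}$ with*
$$|\Phi(T)-\log\{p^{-At}Z(T)\}|\le C\log p,$$
*where $C$ does not depend on $r$. At each $T\in\mathcal C_r$, and for indices outside $\mathcal H_r$, it satisfies:*

(i) $|D_iD_j\Phi|\le(|D_i\Phi|+|D_j\Phi|+\log p)/10$ *for $i\neq j$;*

(ii) *the matrix $(D_iD_j\Phi)$, restricted to $\mathcal F=\{i:|D_i\Phi|\le10\log p\}$, has operator norm at most $1/10$. Its diagonal is zero.*

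## 7. Construction of Poincaré inequalities

A function of $\Lambda$ is *invariant* if it depends only on $\Sigma$. Unless marked otherwise, expectations are under $\bar\pi$. For $\Lambda,\Lambda'\in\Omega$, the matrices $V$ are at least $(1+p^4)^{-1}I$. Pinsker's inequality for normal laws therefore gives
$$\|\pi(H\in\cdot\mid\Lambda)-\pi(H\in\cdot\mid\Lambda')\|_{\rm TV}\le p^C\|\Lambda-\Lambda'\|_F. \tag{7.1}$$

### 7.1. A fixed support

**Proposition 7.1.** *For every $T\in\mathcal T$ and every bounded invariant $F$,*
$$\operatorname{Var}(F\mid T)\le p^C\,\mathbb E\{\operatorname{Var}(F\mid H,T)\mid T\}.$$

*Proof.* The expectation on the right is the Dirichlet form of the Gibbs sampler with support fixed at $T$. By Cheeger's inequality, it suffices to bound the conductance of invariant sets below by $p^{-C}$.

Suppose $t\ge k$. In the coordinates of Lemma 6.3, the state space is
$$\mathcal K=\{\Theta^\top\Theta\prec B\preceq p^4(1+p^4)^{-1}I\}.$$
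It is convex, with diameter $O(1)$, and $\mathcal V$ is $p^C$-Lipschitz on it. Write $M(x)=B-\Theta^\top\Theta$. Let $\mu$ and $\mu_0$ have densities $e^{-\mathcal V}(\det M)^{-1/2}$ and $e^{-\mathcal V}$ on $\mathcal K$. Then $\mu$ is proportional to the target, $\mu_0$ is log-concave, and $\mu_0\le\mu$.

The orbit of $x$ has a representative $\Lambda(x)$, built from the blocks $M^{1/2}$ and $\Theta$. The matrix square root is Hölder continuous, so $\|\Lambda(x)-\Lambda(x')\|_F\le p^C\|x-x'\|_F^{1/2}$. By (7.1), there is $\delta=p^{-C}$ such that transition laws from points within $\delta$ differ by at most $1/2$ in total variation.

For $U\subset\mathcal K$, let $U^+$ be its $\delta/3$-neighborhood in $\mathcal K$. We claim that
$$\mu(U)\le p^C\mu_0(U^+). \tag{7.2}$$
Draw $E$ uniformly from $\{0\prec E\preceq p^4(1+p^4)^{-1}I\}$, and move $x$ to $x'=(1-\rho)x+\rho(E,0)\in\mathcal K$. Take $\rho=p^{-C}$ so small that the move has length below $\delta/3$, changes $\mathcal V$ by at most one, and has Jacobian at least $1/2$. For fixed $x'$, the matrix $M(x)$ equals a constant minus $\rho E/(1-\rho)$. Since $\int_{0\prec M\prec I}(\det M)^{-1/2}dM<\infty$, the image of $\mu$ has density at most $C\rho^{-k(k+1)/2}e^{-\mathcal V(x')}$. This proves (7.2).

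Now fix $\mathcal A\subset\mathcal K$. Let $S_1$ be the points of $\mathcal A$ that leave it in one step with probability below $1/4$. Define $S_2$ likewise for $\mathcal A^c$, and let $S_3$ be the rest. The flow out of $\mathcal A$ is at least $\mu(S_3)/8$, and $S_1,S_2$ are at distance at least $\delta$.

If $\mu(S_1)<\mu(\mathcal A)/2$ or $\mu(S_2)<\mu(\mathcal A^c)/2$, the conductance bound is immediate. Otherwise, isoperimetry and (7.2) give
$$\mu(S_3)\ge\mu_0\{\mathcal K\setminus(S_1^+\cup S_2^+)\}\ge c\delta\min_{i=1,2}\mu_0(S_i^+)\ge p^{-C}\min\{\mu(\mathcal A),\mu(\mathcal A^c)\}.$$

For $1\le t<k$, the target is itself log-concave. The same argument applies with $\mu_0=\mu$ and the representative $\Xi_T=(x^{1/2},0)$. The case $t=0$ is trivial. ∎

### 7.2. A Bochner inequality with an exceptional set

Let $\mu$ be a positive probability on a discrete cube of dimension at most $p$. Let $Q_iF$ be $F$ minus its conditional mean given all coordinates but $i$. Put $\mathcal L=\sum_iQ_i$ and $\mathcal E_\mu(F)=\langle F,\mathcal LF\rangle_\mu$.

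**Lemma 7.2.** *Suppose that $\log\mu$ satisfies* (i) *and* (ii) *of Lemma 6.5 at every point of a set $\mathcal G$. Then, for $0\le F\le1$,*
$$\|\mathcal LF\|_\mu^2\ge\tfrac12\mathcal E_\mu(F)-p^2\mu(\mathcal G^c).$$

*Proof.* Let $v_i$ be the conditional variance of coordinate $i$, so that $v_i\le\min\{1/4,e^{-|D_i\log\mu|}\}$. With $g_i=\sqrt{v_i}\,D_iF$ we have $\mathcal E_\mu(F)=\mathbb E_\mu\sum_ig_i^2$. Also
$$\|\mathcal LF\|_\mu^2=\mathcal E_\mu(F)+\sum_{i\ne j}\langle Q_iF,Q_jF\rangle_\mu .$$
Let $\sigma_i=1$ if $i\notin T$, and $\sigma_i=-1$ otherwise. Then
$$\langle Q_iF,Q_jF\rangle_\mu=\sum_Tw(T)\,\sigma_i\sigma_jD_iF\,D_jF,\qquad w(T)=\frac{\mu(T)\mu(T^i)\mu(T^j)}{\{\mu(T)+\mu(T^i)\}\{\mu(T)+\mu(T^j)\}}.$$

On each square $\{T,T^i,T^j,T^{ij}\}$, let $1/w_*$ be the sum of the four values of $1/\mu$. The sum of $\sigma_i\sigma_jD_iF\,D_jF$ over the square is $(D_iD_jF)^2\ge0$. Replacing $w$ by $w-w_*$ therefore gives a lower bound.

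Put $\Delta_{ij}=D_iD_j\log\mu$ and $u=\sigma_i\sigma_j\Delta_{ij}$. Direct calculation gives
$$\frac1w-\frac1{w_*}=\frac{e^u-1}{\mu(T^{ij})},\qquad\frac{w^2}{\mu(T^{ij})}=\mu(T)v_iv_je^{-u}.$$
With $\omega=w_*/\mu(T^{ij})\in[0,1]$, it follows that
$$\sigma_i\sigma_j(w_*-w)=\mu(T)v_iv_j\tilde\Delta_{ij},\qquad\tilde\Delta_{ij}=\sigma_i\sigma_j(1-e^{-u})\{1+\omega(e^u-1)\}.$$
We always have $|\tilde\Delta_{ij}|\le e^{|\Delta_{ij}|}$. When $|\Delta_{ij}|\le1/10$, we also have $|\tilde\Delta_{ij}-\Delta_{ij}|\le2\Delta_{ij}^2$.

Let $T\in\mathcal G$, and consider the matrix $(\sqrt{v_iv_j}\,\tilde\Delta_{ij})$. By (i), its entries outside $\mathcal F\times\mathcal F$ are at most $p^{-3}$ in absolute value. By (ii), $\sum_{j\in\mathcal F}\Delta_{ij}^2\le1/100$ for $i\in\mathcal F$, so its block on $\mathcal F$ has norm at most $(0.1+0.02)/4$. The whole matrix thus has norm at most $1/2$, and $T$ contributes at least $-\frac12\mu(T)\sum_ig_i^2$. For $T\notin\mathcal G$, use $|w-w_*|\le\mu(T)$. ∎

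### 7.3. Moving between supports

For $\mathcal A\subset\mathcal T$, let $\mathcal Q(\mathcal A)$ be the sum of $\min\{\bar\pi(T),\bar\pi(T')\}$ over neighbors $T\in\mathcal A$ and $T'\in\mathcal T\setminus\mathcal A$.

**Proposition 7.3.** *If $\bar\pi(\mathcal A)\le1/2$, then*
$$\bar\pi(\mathcal A)\le p^{C_A}\mathcal Q(\mathcal A)+2\zeta\qquad\text{and}\qquad\bar\pi(\mathcal A)\le p^{C_A(1+\alpha_k)}\mathcal Q(\mathcal A).$$

*Proof. Case 1: $\mathcal A$ meets $\mathcal C_{2L_1}$.* By (6.4), $\bar\pi(\mathcal A)\ge\zeta_0:=p^{-C_As}$. We choose constants $r_1\le r_2$ below, depending on $A$, and then take $K$ large.

Work on the cube $\mathcal X=\{T\supset\mathcal H_{r_2}\}$. Let $\mu\propto e^\Phi$ on $\mathcal X\cap\mathcal C_{3r_2}$, with $\Phi$ from Lemma 6.5. Give the other points of $\mathcal X$ positive weights so small that they affect none of the estimates. On $\mathcal X\cap\mathcal C_{3r_2}$ we have $p^{-C}\le\mu/\bar\pi\le p^C$. By (6.5), for $r\le r_2$, both measures give $\mathcal C_r^c$ mass at most $z(r):=p^{(C_A-cr)s}$.

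We begin with a crude inequality. Join each $T\in\mathcal X\cap\mathcal C_{r_1}$ to $T^*$ by adding the missing elements of $T^*$ and then deleting the others. This path lies in $\mathcal X\cap\mathcal C_{r_1+1}$ and has length at most $(r_1+1)s$. By (6.4), its points have $\mu$-mass at least $p^{-C_Ar_1s}$. The Cauchy–Schwarz inequality along the path gives, for $0\le F\le1$,
$$\operatorname{Var}_\mu F\le\Gamma_0\,\mathcal E_\mu(F)+z(r_1),\qquad\Gamma_0=p^{C_Ar_1s}. \tag{7.3}$$

Curvature now replaces $\Gamma_0$ by its logarithm. Let $F_u=e^{-u\mathcal L}F$ and $e(u)=\mathcal E_\mu(F_u)$, which is nonincreasing. Lemma 7.2, with $\mathcal G=\mathcal C_{r_2}$, gives
$$e'(u)=-2\|\mathcal LF_u\|_\mu^2\le-e(u)+2p^2z(r_2).$$
Hence $e(u)\le e^{-u}e(0)+2p^2z(r_2)$. Also $\operatorname{Var}_\mu F=\operatorname{Var}_\mu F_u+2\int_0^ue$. Apply (7.3) to $F_u$ at $u=\log\Gamma_0$ to obtain
$$\operatorname{Var}_\mu F\le(1+2\log\Gamma_0)\,\mathcal E_\mu(F)+z(r_1)+2p^2\Gamma_0z(r_2). \tag{7.4}$$

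Choose $r_1$ so that $z(r_1)\le p^{-C'}\zeta_0$ for a large constant $C'$. Then choose $r_2$ so that the last term of (7.4) is at most $z(r_1)$. For $F=1_{\mathcal A}$, the left side is at least $p^{-C}\bar\pi(\mathcal A)$, while $\mathcal E_\mu(F)\le p^C\mathcal Q(\mathcal A)$ up to the negligible weights. The error terms are absorbed, and $\bar\pi(\mathcal A)\le p^{C_A}\mathcal Q(\mathcal A)$.

*Case 2: $\mathcal A$ misses $\mathcal C_{2L_1}$.* Let $\mathcal B,\mathcal B'\subset\mathcal A$. Suppose every point of $\mathcal B$ has an improving move that ends in $\mathcal B'$ or outside $\mathcal A$. Since each point has at most $p$ neighbors,
$$\bar\pi(\mathcal B)\le\mathcal Q(\mathcal A)+\bar\pi(\mathcal B')/p. \tag{7.5}$$

If $T\in\mathcal A$ and $m(T)\le\theta/2$, then $\theta_T\ge\theta/2$, and Lemma 6.4(a) or (c) supplies an improving move. The other points of $\mathcal A$ have total mass at most $\zeta$. So (7.5) with $\mathcal B'=\mathcal A$ proves the first inequality.

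For the second we construct a small seed. For an integer $q\le s$, choose $q$ disjoint sets of rows of $\Lambda_0$ in turn. Each is a basis of maximal volume for the span of the rows not yet chosen. Let $T_0$ be their union, so $|T_0|\le kq$.

By Cramer's rule, each remaining row is a combination of any one of these bases with coefficients in $[-1,1]$. Averaging over the bases gives $(\lambda_{0j}^\top v)^2\le(k/q)|\Lambda_{0T_0}v|^2$ for all $j\notin T_0$ and all $v$. Hence
$$\theta_{T_0}\ge\frac{\theta}{1+ks/q}\ge\frac{q\theta}{2ks}.$$
Take $q=\lceil C_A\alpha_k\rceil$, which is at most $s$ by (A2). For $C_A$ large,
$$n\theta\,\theta_{T_0}\ge2L_1s\log p,\qquad\theta_{T_0}\ge\begin{cases}L_1\varepsilon_{|T_0|},&k=1,\\ L_1\varepsilon_s,&k\ge2.\end{cases} \tag{7.6}$$

We claim that every $T\in\mathcal A$ containing $T_0$ has an improving move that keeps $T_0$.

- If $t>2s$, use Lemma 6.4(a).
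- If $t\le2s$ and $\theta_T<L_0\varepsilon_t$, then (7.6) forces $k=1$ and $t\ge2|T_0|$. Use part (b) with $J=T\setminus T_0$.
- Otherwise use part (c). The bound on $n\vartheta_T^2$ follows from (7.6). If $\theta_T\ge\theta/2$, the last condition holds because $T\notin\mathcal C_{2L_1}$. If $\theta_T<\theta/2$, then $m(T)\ge\theta/2$, and it follows from (7.6) and (A2).

Let $\mathcal A_1=\{T\in\mathcal A:T\supset T_0\}$. By (7.5), $\bar\pi(\mathcal A_1)\le2\mathcal Q(\mathcal A)$.

From any $T\in\mathcal A$ with $t\le2s$, add the elements of $T_0$ one at a time. The path either leaves $\mathcal A$ or ends in $\mathcal A_1$. By Lemma 6.2(b), it loses at most a factor $p^{C_A|T_0|}$ in mass. Each edge or endpoint serves at most $2^{|T_0|}$ starting points. These $T$ therefore have total mass at most $p^{C_A|T_0|}\mathcal Q(\mathcal A)$.

Finally, the points with $t>2s$ have mass at most $\mathcal Q(\mathcal A)+\bar\pi(\mathcal A)/p$, by Lemma 6.4(a) and (7.5). Adding the last two bounds completes the proof. ∎

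## 8. Proof of the main results

Let $P$ be the kernel of the sampler whose second step is conditioned on $\Lambda\in\Omega$. It is reversible for $\bar\pi$, positive semidefinite, and preserves invariant functions. Its Dirichlet form is $\mathcal E(F)=\mathbb E\operatorname{Var}(F\mid H)$.

### 8.1. A Poincaré inequality for the sampler

We show that every invariant $F$ with values in $[0,1]$ satisfies
$$\operatorname{Var}F\le\Gamma\,\mathcal E(F)+8\zeta' \tag{8.1}$$
for both $(\Gamma,\zeta')=(p^{C_A},\zeta)$ and $(\Gamma,\zeta')=(p^{C_A(1+\alpha_k)},0)$.

Put $G(T)=\mathbb E(F\mid T)$ and $F_H=\mathbb E(F\mid H)$. Proposition 7.1 gives $\mathbb E(F-G)^2\le p^C\mathcal E(F)$. Since $\mathbb E(F-F_H)^2=\mathcal E(F)$, also $\mathbb E(F_H-G)^2\le p^C\mathcal E(F)$. For neighbors $T,T'$,
$$\{G(T)-G(T')\}^2\le2\{F_H-G(T)\}^2+2\{F_H-G(T')\}^2 .$$
Integrate this against $\min\{\bar\pi(T,H),\bar\pi(T',H)\}$, use Lemma 6.2(b), and sum over unordered pairs of neighbors. We obtain
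$$\mathcal D(G):=\sum_{\{T,T'\}}\min\{\bar\pi(T),\bar\pi(T')\}\{G(T)-G(T')\}^2\le p^{C_A}\mathcal E(F).$$

Write either bound of Proposition 7.3 as $\bar\pi(\mathcal A)\le\Gamma_1\mathcal Q(\mathcal A)+2\zeta'$. Let $G_\pm$ be the positive and negative parts of $G$ minus a median. Integrating over the level sets of $G_\pm^2$ and using the Cauchy–Schwarz inequality,
$$\mathbb EG_\pm^2\le\Gamma_1\{2p\,\mathcal D(G_\pm)\,\mathbb EG_\pm^2\}^{1/2}+2\zeta'.$$
Hence $\operatorname{Var}G\le2p\Gamma_1^2\mathcal D(G)+8\zeta'$. Since $\operatorname{Var}F=\mathbb E(F-G)^2+\operatorname{Var}G$, this proves (8.1).

### 8.2. Proof of Theorems 5.1 and 5.3

Positivity of $P$ gives $\operatorname{Var}(PF)\le\operatorname{Var}F-\mathcal E(F)$. Iterating with (8.1),
$$\operatorname{Var}(P^NF)\le e^{-N/\Gamma}+8\zeta'.$$

Let $\Lambda'$ have support in $\mathcal T$ and $\|\Lambda'\|\le p^2/2$. Let $\mathcal B$ be the ball of radius $p^{-C}$ around $\Lambda'$, among loadings with the same support. By (7.1), starting from $\Lambda'$ rather than from $\bar\pi(\cdot\mid\mathcal B)$ changes the later law by at most $p^{-2}$. The Cauchy–Schwarz inequality then gives, for $N\ge1$,
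$$|P^NF(\Lambda')-\mathbb EF|\le p^{-2}+\left\{\frac{e^{-N/\Gamma}+8\zeta'}{\bar\pi(\mathcal B)}\right\}^{1/2}. \tag{8.2}$$

For Theorem 5.1, take $\Lambda'=\Lambda^{(0)}$ and $y=c_1\theta$, with $c_1\le1$. Both $\Sigma_0$ and $\Sigma^{(0)}$ dominate $I$. So the eigenvalues of $(\Sigma^{(0)})^{-1}\Sigma_0$ lie in $[(1+y)^{-1},1+y]$, and at most $2k$ of them differ from one. It follows that
$$n\,\mathrm{KL}(\Sigma_0,\Sigma^{(0)})\le nk\min(y,y^2)\le kc_1\nu .$$
By (6.1)–(6.3), $\bar\pi(\mathcal B)\ge p^{-C_As}e^{-3kc_1\nu/2}$. This is at least $\zeta^{1/2}$ if $c_1\le c_0/(6k)$ and $K$ is large. With the first choice in (8.1) and $N=\lceil c_0\nu\Gamma\rceil\le p^{C_A}$, the right side of (8.2) is at most $2p^{-2}$.

For Theorem 5.3, run one step from $\Lambda^{(0)}$. By Lemma 6.2(a), the result is an admissible $\Lambda'$ except with probability $2e^{-n}$. For any such $\Lambda'$ we have $\bar\pi(\mathcal B)\ge\exp(-p^{C_A})$, because $|\ell|\le p^C$ on $\Omega$ and the prior mass of $\mathcal B$ obeys a bound of the same form. With the second choice in (8.1), the right side of (8.2) is at most $2p^{-2}$ for some $N\le p^{C_A(1+\alpha_k)}$.

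It remains to remove the truncation. By Lemma 6.2(a), the original and truncated samplers can be coupled to agree for $N$ steps except with probability $2Ne^{-n}$. Also $\|\pi-\bar\pi\|_{\rm TV}\le2e^{-n}$. Since $\alpha_k\le s$, we have $\log N\le C_As\log p\le n/2$. The errors sum to less than $1/p$. ∎

### 8.3. Proof of Corollary 5.2

By (2.2), $\hat T\subset T^*$, and $|\lambda_{0j}|^2\le C\varepsilon_1$ for $j\notin\hat T$. Thus $m(\hat T)\le Cs\varepsilon_1\le C\theta/\sqrt K$. The description of the maximizer in Section 2 gives
$$\|\Sigma^{(0)}-\Sigma_0\|\le2\|S_{\hat T}-\Sigma_{0\hat T}\|+2\{\kappa\theta\,m(\hat T)\}^{1/2}.$$
This is at most $c_1\theta$ for large $K$, and Theorem 5.1 applies. ∎

## Appendix

### Proof of Lemma 6.1

The matrix $\Sigma_{0T}^{1/2}(I+\Lambda\Lambda^\top)^{-1}\Sigma_{0T}^{1/2}-I$ has at most $2k$ nonzero eigenvalues $u_i>-1$, and $2\mathrm{KL}=\sum_i\{u_i-\log(1+u_i)\}$. The quantity to be bounded is $n/2$ times the absolute trace of this matrix against $E$. It is therefore at most $\frac n2\|E\|\sum_i|u_i|$. Now use
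$$\epsilon|u|\le\tfrac12\{u-\log(1+u)\}+C\epsilon^2\qquad(0\le\epsilon\le1/4).\qquad∎$$

### Proof of Lemma 6.2

(a) Let $P_H$ project onto the columns of $H$. The odds (4.2) are at most $p^{-A}\exp(|P_HY_j|^2/2)$. Put $q=\lfloor\bar t/3\rfloor\ge s$. If $J$ consists of $q$ indices outside $T^*$, then
$$\sum_{j\in J}|P_HY_j|^2\le kn\|S_J\|\le2kn.$$
For large $A$, fewer than $q$ indices outside $T^*$ can therefore have $|P_HY_j|^2>A\log p$. The others have odds at most $p^{-A/2}$. The event $t>\bar t$ requires $q$ of those to be included, which has probability at most $p^{(1-A/2)q}\le e^{-n}$.

Given $T$ and $H$, the mean of $\Lambda$ has Frobenius norm at most $\tau\|Y\|_F/2\le Cp^{3/2}$. Its covariance is at most $\tau^2I$. A chi-squared tail bound gives the second claim.

(b) Given any $\Lambda$, we have $\|H\|\le p^2$ with probability at least $1/2$. For such $H$, the odds (4.2) are at least $p^{-A-C}$. Combine this with (a).

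(c) Among loadings supported in $T$, the divergence from $\Sigma_0$ is minimized by keeping the rows $\Lambda_{0T}$. Put $G=\Lambda_0^\top\Lambda_0$ and $M=\Lambda_{0T^c}^\top\Lambda_{0T^c}$. Twice the minimum equals
$$\operatorname{tr}M-\log\frac{\det(I+G)}{\det(I+G-M)}=\int_0^1\operatorname{tr}\big[M\{I-(I+G-uM)^{-1}\}\big]\,du .$$
Since $(1-u)\theta I\preceq G-uM\preceq\kappa\theta I$, this lies between $c\vartheta m(T)$ and $C\vartheta m(T)$. By (6.1) and (6.2),
$$p^{-C(s+t)}e^{-Cn\vartheta m(T)}\le e^{-\ell(\Lambda_0)}Z(T)\le p^{C(s+t)}e^{-cn\vartheta m(T)}.$$
Summing over $T$ gives the upper bound in (6.3), and the term $T=T^*$ gives the lower bound. Dividing by the sum gives (6.4).

(d) Integrate the upper bound (6.2) over the set in question, sum over supports, and divide by (6.3). ∎

### Proof of Lemma 6.3

For an $a\times b$ matrix with $a\ge b$, Lebesgue measure factorizes into a uniform polar factor and a Gram matrix $G$ with measure proportional to $(\det G)^{(a-b-1)/2}dG$. The map $\Xi_T\mapsto\Lambda_T$ preserves the polar factor and sends the Gram matrix $B$ to $(I-B)^{-1}-I$. Hence
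$$d\Lambda_T=\det(I-\Xi^\top\Xi)^{-(t+k+1)/2}\,d\Xi_T,\qquad\|\Lambda\|_F^2=\operatorname{tr}\{B(I-B)^{-1}\}.$$

Write the top block of $\Xi_T$ as $M^{1/2}O$ and the bottom block as $\Theta O$. The same factorization gives the measure $c_k(\det M)^{-1/2}dM\,d\Theta$. Now substitute $M=B-\Theta^\top\Theta$. This has Jacobian one, and
$$\operatorname{tr}(\Xi^\top S\Xi)=\sum_{a\le k}d_aM_{aa}+\sum_{a\le k<l}d_l\Theta_{la}^2=\sum_{a\le k}d_aB_{aa}-\sum_{a\le k<l}(d_a-d_l)\Theta_{la}^2 .$$
This yields the stated density. Each term of $\mathcal V$ is convex, because $n'>0$ and $d_a\ge d_l$. The domain is convex because $\Theta\mapsto\Theta^\top\Theta$ is matrix convex.

For $t<k$, transposing gives a density proportional to
$$\exp\Big[\tfrac n2\operatorname{tr}(S_Tx)-\operatorname{tr}\{x(I-x)^{-1}\}/(2\tau^2)\Big]\det(I-x)^{n'/2}(\det x)^{(k-t-1)/2},$$
which is log-concave. ∎

### Proof of Lemma 6.4

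Let $\Lambda\in\mathbb R^{t\times k}$, and append a row $\lambda$ at an index $j\notin T$. Put $\beta=\Lambda V\lambda$ and $v=1+\lambda^\top V\lambda$. The conditional normal density of coordinate $j$ shows that the log likelihood increases by
$$\frac n2\Big\{S_{jj}\Big(1-\frac1v\Big)-\log v+\frac{2S_{jT}\beta-\beta^\top S_T\beta}{v}\Big\}. \tag{A.1}$$

*Deletions.* Let $f(\Psi)=\log\int e^{\ell_\Psi}d\Pi_T$, a convex function of $\Psi$ with $f\le\ell^*$. For $j\in T$, let $S_T-E_j$ be obtained from $S_T$ by replacing row and column $j$ with those of the identity. The expression (A.1) is nonpositive when $S_{jj}=1$ and $S_{jT}=0$. Hence $f(S_T-E_j)\le\log Z(T-j)$.

With $E_J=\sum_{j\in J}E_j$, convexity and (6.1) give
$$\sum_{j\in J}\log\frac{Z(T)}{Z(T-j)}\le\langle\nabla f(S_T),E_J\rangle\le f(S_T+E_J)-f(S_T)\le\ell^*(S_T+E_J)-\ell^*(S_T)+Ct\log p. \tag{A.2}$$
Here $E_J=I_J(S_T-I)+(S_T-I)I_J-I_J\operatorname{diag}(S_T-I)$, where $I_J$ is the coordinate projection onto $J$.

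For (a), take $J=T\setminus T^*$. Then $\Sigma_{0T}$ acts as the identity on the coordinates in $J$, so (2.2) gives $\|\Sigma_{0T}^{-1/2}E_J\Sigma_{0T}^{-1/2}\|\le72\varepsilon_t$. Since the rows of $\Lambda_0$ in $J$ vanish, Lemma 6.1 yields
$$\ell^*(S_T+E_J)\le\ell_{S_T+E_J}(\Lambda_{0T})+Ct\log p=\ell_{S_T}(\Lambda_{0T})+Ct\log p\le\ell^*(S_T)+Ct\log p.$$

For (b), we have $\|S_T-I\|\le CL_0\varepsilon_t$. By (2.1), $\ell^*(S_T+E_J)\le CL_0^2t\log p$.

In both cases $|J|\ge t/2$. So (A.2) gives some $j\in J$ with $Z(T)\le p^CZ(T-j)$, where $C$ does not depend on $A$. This deletion is improving for large $A$.

*Additions.* By (A2) and the hypothesis of (c), $\vartheta_T\ge L_0\varepsilon_t$. By Lemma 6.1 and (6.1), given $T$, the posterior assigns probability at least $1/2$ to $\mathrm{KL}(\Sigma_{0T},\Sigma_T)\le C\varepsilon_t^2$. Fix such a $\Lambda\in\mathbb R^{t\times k}$. Then
$$(1-C\varepsilon_t)\Sigma_T\preceq\Sigma_{0T}\preceq(1+C\varepsilon_t)\Sigma_T.$$
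For $L_0$ large, it follows that $\Lambda^\top\Lambda\succeq(\theta_T/2)I$. It also follows that every $\beta$ in the column space of $\Lambda$ has $\beta^\top\Sigma_{0T}\beta\ge(1+\theta_T/2)|\beta|^2$, and hence
$$|\Lambda_{0T}^\top\beta|^2\ge\tfrac13\vartheta_T\,\beta^\top\Sigma_{0T}\beta. \tag{A.3}$$
In particular, $\Lambda_{0T}^\top$ maps that column space onto $\mathbb R^k$.

Let $J$ index the $t$ largest rows of $\Lambda_0$ in $T^*\setminus T$, or all of them if there are fewer. Then $m':=\|\Lambda_{0J}\|^2\ge t\,m(T)/(2ks)$. Choose unit vectors $\gamma,e$ with $\Lambda_{0J}^\top\gamma=\sqrt{m'}\,e$. Choose $\beta$ in the column space of $\Lambda$ with $\Lambda_{0T}^\top\beta=e$.

Let $nq_j$ be the squared norm of the projection of $Y_j$ onto the columns of $Y_T\Lambda$. By (2.2) and (A.3),
$$\Big(\sum_{j\in J}q_j\Big)^{1/2}\ge\frac{\gamma^\top S_{JT}\beta}{(\beta^\top S_T\beta)^{1/2}}\ge c\sqrt{\vartheta_Tm'}-C\varepsilon_t\sqrt{1+m'}\ge\frac c2\sqrt{\vartheta_Tm'}-C\varepsilon_t .$$
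So some $j\in J$ has $q_j\ge c\vartheta_Tm(T)/s-C\log p/n$.

As $\lambda$ varies, the vector $\beta$ in (A.1) ranges over the column space of $\Lambda$. Moreover,
$$\beta^\top\Sigma_T\beta=\lambda^\top V\Lambda^\top\Lambda\lambda\ge\theta_T(v-1)/2 .$$
Put $y=\min(q_j,c'\vartheta_T^2)$, with $c'$ small. Take $\beta$ to be $y/q_j$ times the least squares coefficient vector of $Y_j$ within that space. Then
$$2S_{jT}\beta-\beta^\top S_T\beta\ge y,\qquad v-1\le Cy/\theta_T\le1.$$
The first two terms in the braces of (A.1) sum to at least $-24\varepsilon_1(v-1)-(v-1)^2/2$. This is at least $-y/4$ when $L_0$ is large and $c'$ is small. The gain (A.1) is therefore at least $ny/8$.

Since $|\lambda|^2\le\|\Sigma_T\|(v-1)=O(\tau^2)$, integrating over a small ball around $\lambda$ costs only a factor $p^{-C}$. Averaging over $\Lambda$, we obtain
$$\sum_{j\in J}\frac{Z(T+j)}{Z(T)}\ge p^{-C}\exp\big[cn\min\{\vartheta_Tm(T)/s,\ \vartheta_T^2\}\big].$$
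For large $L_1$, one of these additions is improving. ∎

### Proof of Lemma 6.5

Put $\eta=\varepsilon_{3rs}/\vartheta$ and $X=(S-I)/\theta$. By (A2),
$$\eta\log p\le(3r/K)^{1/2},\qquad3rs\log p\le\eta^2\nu .$$
We take $K$ large enough that $\eta\log p$ is as small as needed. No constant below depends on $r$.

By (2.2), $X_U$ is within $C\eta$ of $\Lambda_{0U}\Lambda_{0U}^\top/\theta$ whenever $|U|\le3rs$. On $\mathcal C_{3r}$ we have $m(T)\le\eta^2\theta$. So the eigenvalues $x_l=(d_l-1)/\theta$ of $X_T$ lie in $[1/2,2\kappa]$ for $l\le k$, and in $[-C\eta,C\eta]$ for $l>k$.

*Step 1: the function $\Phi$.* Use Lemma 6.3. Without the slab term, the part of $-\mathcal V$ that involves $B$ is maximized at
$$B_*=I-(n'/n)\operatorname{diag}(d_1^{-1},\dots,d_k^{-1}),\qquad\tfrac13\vartheta I\preceq B_*\preceq(1-c/\tau^2)I .$$
For an upper bound on $Z(T)$, drop the slab term and replace $B$ by $B_*$ in the exponent. The determinant has bounded integral over $B$, and a Gaussian integral in $\Theta$ remains.

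For a lower bound, restrict to $\|B-B_*\|\le p^{-C}$ and $\|\Theta\|_F^2\le\vartheta/4$, and use $\det(B-\Theta^\top\Theta)\le1$. The slab term is then $O(1)$. The Gaussian mean of $\|\Theta\|_F^2$ is $O(t/(n\theta))=O(\eta^2\vartheta)$, so at least half of the Gaussian integral is retained.

Up to $O(\log p)$, the two bounds show that $\log Z(T)$ equals
$$-\frac{tk}2\log(n\tau^2)+\frac{kn'}2\Big(\log\frac{n'}n-1\Big)+\sum_{a\le k}\Big\{\frac n2d_a-\frac{n'}2\log d_a-\frac12\sum_{l>k}\log(d_a-d_l)\Big\}.$$
We may therefore take $\Phi(T)=\gamma_t+\rho_T(g_T)$, where $\rho_T(g)=\sum_{a\le k}g(x_a)$ and
$$g_T(z)=\frac n2\{\theta z-\log(1+\theta z)\}+\frac t2\log\frac{1+\theta z}{(1+\theta)z}-\frac12\beta_T(z),\qquad\beta_T(z)=\sum_{l>k}\log\Big(1-\frac{x_l}z\Big),$$
$$\gamma_t=-At\log p+\frac{kt}2\log\frac{1+\theta}{n\tau^2\theta}+\frac{kn'}2\Big(\log\frac{n'}n-1\Big)+\frac{nk}2 .$$
The first differences of $\gamma_t$ are $-A\log p+O(\log p)$, and its second differences are $O(1/n)$.

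Let $\mathbb D_1\subset\mathbb D_2$ be the closed complex discs with diameters $[1/4,2\kappa+1/4]$ and $[1/8,2\kappa+3/8]$. Put $\|g\|_*=\sup_{\mathbb D_1}(|g|+|g'|)$. Since $t\le\eta^2\nu$,
$$\|g_T\|_*\le C\nu,\qquad c\nu\le g_T'\le C\nu\ \text{ on }[1/2,2\kappa]. \tag{A.4}$$

*Step 2: the effect of flipping indices.* Fix $T\in\mathcal C_r$. Let $\sigma_i$ be as in Lemma 7.2, and put $\delta_iG=G(T^i)-G(T)$. Then $D_i=\sigma_i\delta_i$ and $D_iD_j=\sigma_i\sigma_j\delta_i\delta_j$. Define the symmetric $p\times p$ matrix
$$R(z)=X(z-I_TX)^{-1}=z^{-1}\{X+X_{\cdot T}(z-X_T)^{-1}X_{T\cdot}\}.$$
By the matrix determinant lemma, flipping a set $J$ multiplies $\det(I-X_T/z)$ by $\det\{I-\operatorname{diag}(\sigma_J)R_J\}$. So the first and mixed differences of $\log\det(I-X_T/z)$ are
$$\phi_i(R)=\log(1-\sigma_iR_{ii}),\qquad\phi_{ij}(R)=\log\Big\{1-\frac{\sigma_i\sigma_jR_{ij}^2}{(1-\sigma_iR_{ii})(1-\sigma_jR_{jj})}\Big\}.$$

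Let $u_l$ be orthonormal eigenvectors of $X_T$, padded with zeros, and let $b_l=Xu_l$. Then $R=R^0+R^1$, where
$$R^1=\sum_{a\le k}\frac{b_ab_a^\top}{x_a(z-x_a)},\qquad R^0=\frac1z\Big(X^\perp+\sum_{l>k}\frac{b_lb_l^\top}{z-x_l}\Big),\qquad X^\perp=X-\sum_{a\le k}\frac{b_ab_a^\top}{x_a}.$$
With $\mathsf u=(u_1,\dots,u_k)$, we can write $X^\perp=X-X\mathsf u(\mathsf u^\top X\mathsf u)^{-1}\mathsf u^\top X$. Let $U\supset T$ with $|U|\le3rs$. On $U$, this expression vanishes when $X$ is replaced by the rank $k$ matrix $\Lambda_0\Lambda_0^\top/\theta$, and it is $C$-Lipschitz nearby. Thus $\|X_U^\perp\|\le C\eta$. Since $b_l=X^\perp u_l$ for $l>k$, the matrix $R^0$ is analytic on $\mathbb D_2$ and
$$\|R_U^0(z)\|\le C\eta\qquad(z\in\mathbb D_2). \tag{A.5}$$
Let $\varrho_{ij}$ be the arc length integral of $|R^0_{ij}|^2$ over both boundary circles. By (A.5), $\sum_{j\in U}\varrho_{ij}\le C\eta^2$ for $i\in U$.

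Put $h_i=\sum_{a\le k}b_{ia}^2$. On both circles, $|R^1_{ij}|\le C\sqrt{h_ih_j}$. For $|J|\le 2rs$, write $m_J=\|\Lambda_{0J}\|_F^2$. Splitting $X$ into signal and noise and using (2.2) gives
$$\sum_{i\in J}h_i\le C\frac{m_J}{\theta}+C\varepsilon_{t+|J|}^2\frac{(1+m_J)(1+\theta)}{\theta^2}.$$
Multiplying by $\nu$,
$$\nu\sum_{i\in J}h_i\le Cn\vartheta m_J+C(t+|J|)\log p. \tag{A.6}$$
In particular, $h_i\le C\eta^2$ for $i\notin\mathcal H_r$. All relevant entries of $R$ are thus $O(\eta)$ on the circles, and we may use principal logarithms.

*Step 3: contour integrals.* Let $\delta$ denote $\delta_i$ or $\delta_i\delta_j$, and let $\phi$ be the corresponding $\phi_i$ or $\phi_{ij}$. Let $g$ be analytic on $\mathbb D_1$. The argument principle, integration by parts and analyticity of $\phi(R^0)$ give
$$(\delta\rho)(g)=-\frac1{2\pi\mathrm i}\oint_{\partial\mathbb D_1}g'(z)\{\phi(R)-\phi(R^0)\}\,dz. \tag{A.7}$$
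Taylor expansion gives
$$\phi_i(R)-\phi_i(R^0)=-\sigma_iR^1_{ii}+O(\eta h_i),$$
$$\phi_{ij}(R)-\phi_{ij}(R^0)=-\frac{2\sigma_i\sigma_jR^0_{ij}R^1_{ij}}{(1-\sigma_iR^0_{ii})(1-\sigma_jR^0_{jj})}+O\{h_ih_j+|R^0_{ij}|^2(h_i+h_j)\}.$$
In particular, $|(\delta_i\rho)(g)|\le Ch_i\|g\|_*$ and $|(\delta_i\delta_j\rho)(g)|\le C(h_i+h_j)\|g\|_*$.

The contribution of the $k$ large eigenvalues to $\phi(R)$ is analytic outside $[1/2,2\kappa]$ and vanishes at infinity. The remaining contribution is $\delta\beta$. Cauchy's formula therefore gives, for $z\in\mathbb D_1$,
$$\delta\beta(z)=\frac1{2\pi\mathrm i}\oint_{\partial\mathbb D_2}\frac{\phi(R(z'))}{z'-z}\,dz' .$$
The rest of $g_T$ is affine in $t$, so
$$\|\delta_ig\|_*\le C,\qquad\|\delta_i\delta_jg\|_*\le C(\varrho_{ij}+h_ih_j). \tag{A.8}$$

For first differences, $\delta_i\{\rho(g)\}=(\delta_i\rho)(g_T)+\rho_{T^i}(\delta_ig)$. By (A.7),
$$\sigma_i(\delta_i\rho)(g_T)=\sum_{a\le k}g_T'(x_a)b_{ia}^2/x_a+O(\eta\nu h_i).$$
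Together with (A.4) and (A.8), this yields
$$c\nu h_i-(A+C)\log p\le D_i\Phi\le C\nu h_i-(A-C)\log p. \tag{A.9}$$

For mixed differences, the product rule reads
$$\delta_i\delta_j\{\rho(g)\}=(\delta_i\delta_j\rho)(g_T+\delta_ig+\delta_jg)+(\delta_i\rho)(\delta_jg)+(\delta_j\rho)(\delta_ig)+\rho_{T^{ij}}(\delta_i\delta_jg).$$
Therefore
$$D_iD_j\Phi=\frac1{\pi\mathrm i}\oint_{\partial\mathbb D_1}\frac{g_T'\,R^0_{ij}R^1_{ij}}{(1-\sigma_iR^0_{ii})(1-\sigma_jR^0_{jj})}\,dz+O(e_{ij}), \tag{A.10}$$
where
$$e_{ij}=\nu h_ih_j+(1+\nu\varrho_{ij})(h_i+h_j)+\varrho_{ij}+1/n .$$

*Step 4: conclusion.* By (A.10), $|D_iD_j\Phi|\le C\eta(\nu h_i+\nu h_j+1)$. By (A.9), $\nu h_i\le C|D_i\Phi|+C_A\log p$. This proves (i).

For $i\in\mathcal F$ and large $A$, (A.9) gives
$$cA\log p\le\nu h_i\le C_A\log p .$$
If $\mathcal F\setminus T^*$ contained $t$ indices, (A.6) would give $cAt\le2Ct$, which is false for large $A$. So $U=T\cup\mathcal F$ has at most $3rs$ elements.

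On $\mathcal F$, the integrand of (A.10) is a sum of $k$ matrices. Each is a scalar of size $O(\nu)$ times $R^0_{\mathcal F}$, multiplied on both sides by a diagonal matrix of norm at most $C_A(\log p/\nu)^{1/2}$. By (A.5), the integral has operator norm at most $C_A\eta\log p$. Deleting its diagonal at most doubles this.

Finally, $|\mathcal F|\le\eta^2\nu/\log p$, $|\mathcal F|/n\le\eta^2$ and $\sum_{j\in\mathcal F}\varrho_{ij}\le C\eta^2$. So the symmetric matrix $(e_{ij})$ has row sums at most $C_A\eta^2\log p$ on $\mathcal F$. The total norm is at most $C_A\eta\log p\le1/10$, which proves (ii). ∎

## References

[1] Anari, N., Jain, V., Koehler, F., Pham, H. T. and Vuong, T.-D. (2024). Universality of spectral independence with applications to fast mixing in spin glasses. *Proc. SODA*.

[2] Ben Arous, G., Wein, A. S. and Zadik, I. (2023). Free energy wells and overlap gap property in sparse PCA. *Comm. Pure Appl. Math.* **76** 2410–2473.

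[3] Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. *Proc. COLT*.

[4] Boudou, A.-S., Caputo, P., Dai Pra, P. and Posta, G. (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. *J. Funct. Anal.* **232** 222–258.

[5] Brennan, M. and Bresler, G. (2019). Optimal average-case reductions to sparse PCA: from weak assumptions to strong hardness. *Proc. COLT*.

[6] Cai, T. T., Ma, Z. and Wu, Y. (2015). Optimal estimation and rank detection for sparse spiked covariance matrices. *Probab. Theory Related Fields* **161**.

[7] Chen, Z., Sheehan, C. and Zadik, I. (2024). On the low-temperature MCMC threshold: the cases of sparse tensor PCA, sparse regression, and a geometric rule. arXiv:2408.00746.

[8] Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1**.

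[9] Ding, Y., Kunisky, D., Wein, A. S. and Bandeira, A. S. (2024). Subexponential-time algorithms for sparse PCA. *Found. Comput. Math.* **24**.

[10] Gao, C. and Zhou, H. H. (2015). Rate-optimal posterior contraction for sparse PCA. *Ann. Statist.* **43**.

[11] Gheissari, R., Grant, C. and Yu, T. (2026). Mixing times of Langevin dynamics for spiked matrix models. arXiv:2604.20008.

[12] Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. *J. Amer. Statist. Assoc.* **104**.

[13] Kumar, S., Sarkar, P., Tian, K. and Zhu, Y. (2026). High-magnetization sampling at low temperatures: Ising models and Bayesian sparse linear regression. arXiv:2609.08873.

[14] Lawler, G. F. and Sokal, A. D. (1988). Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. *Trans. Amer. Math. Soc.* **309**.

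[15] Lee, H. and Zhang, K. (2024). Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression. arXiv:2412.07999.

[16] Lovász, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. *Random Structures Algorithms* **4**.

[17] Lovig, M., Sheehan, C., Tsirkas, K. and Zadik, I. (2025). Almost-optimal local-search methods for sparse tensor PCA. Preprint.

[18] Madras, N. and Randall, D. (2002). Markov chain decomposition for convergence rate analysis. *Ann. Appl. Probab.* **12**.

[19] Ohn, I., Lin, L. and Kim, Y. (2023). A Bayesian sparse factor model with adaptive posterior concentration. arXiv:2305.18488.

[20] Paliy, V. and Sohn, Y. (2026). Rapid mixing within a phase for Ising models. arXiv:2610.23777.

[21] Pati, D., Bhattacharya, A., Pillai, N. S. and Dunson, D. (2014). Posterior contraction in sparse Bayesian factor models for massive covariance matrices. *Ann. Statist.* **42** 1102–1130.

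[22] Tipping, M. E. and Bishop, C. M. (1999). Probabilistic principal component analysis. *J. R. Stat. Soc. Ser. B* **61**.

[23] Wang, S. (2026). Optimal mixing of Glauber dynamics for the Sherrington–Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.

[24] West, M. (2003). Bayesian factor regression models in the "large $p$, small $n$" paradigm. *Bayesian Statistics* **7**.

[25] Xie, F., Cape, J., Priebe, C. E. and Xu, Y. (2022). Bayesian sparse spiked covariance model with a continuous matrix shrinkage prior. *Bayesian Anal.* **17**.

[26] Yang, Y., Wainwright, M. J. and Jordan, M. I. (2016). On the computational complexity of high-dimensional Bayesian variable selection. *Ann. Statist.* **44**.
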